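\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{que}{Question}[section]
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Minimal Hilbert cube manifolds]{A compact connected Hilbert cube manifold has a minimal flow if and only if its Euler characteristic is zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which compact connected Hilbert cube manifolds carry minimal dynamics. Such a manifold admits a minimal flow if and only if it admits a minimal homeomorphism, and this happens exactly when its Euler characteristic is zero. Moreover, the flow and the homeomorphism can be taken uniquely ergodic. Thus $X\times Q$ has a strictly ergodic flow whenever $X$ is a compact connected ANR with $\chi(X)=0$ and $Q$ is the Hilbert cube. No minimal base and no circle action is needed. We enlarge a flow with finitely many minimal sets by adding all sufficiently sparse perturbations of its orbits, recognize the new phase space by an inverse limit argument, and then pull the minimal sets along arcs whose orbits shrink to points.
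\end{abstract}

\maketitle

\section{Introduction}
\subsection{Motivation}
A homeomorphism or a continuous flow on a compact metric space is \emph{minimal} if all its orbits are dense. It is \emph{strictly ergodic} if, in addition, it has only one invariant Borel probability measure. The problem of deciding which spaces carry minimal systems goes back at least to Gottschalk \cite{Gottschalk}. For compact absolute neighbourhood retracts (ANRs) there is a classical obstruction, due to Fuller \cite{Fuller}: if the Euler characteristic is nonzero, then every homeomorphism has a periodic point. We solve the existence problem for manifolds modelled on the Hilbert cube $Q=[-1,1]^{\mathbb N}$, called $Q$-manifolds for short.
\begin{itemize}
\item[(Q1)] Which compact connected $Q$-manifolds admit a minimal homeomorphism, and which admit a minimal flow?
\item[(Q2)] Which of them admit a strictly ergodic one?
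\end{itemize}
The compact $Q$-manifolds are exactly the products of compact ANRs with $Q$. So the issue is whether any obstruction besides Fuller's survives multiplication by $Q$.

\subsection{Minimal flows on Hilbert cube manifolds}
Fathi and Herman \cite{FH}, developing the method of Anosov and Katok \cite{AK}, obtained minimal diffeomorphisms of closed connected manifolds with a locally free circle action. Glasner and Weiss \cite{GW} constructed minimal skew products over any infinite minimal system, with any compact connected $Q$-manifold as fibre. Dirb\'ak \cite{Dirbak} extended their method to other acting groups, including $\R$. Deeley, Putnam and Strung \cite{DPS} realized prescribed cohomology by minimal homeomorphisms, but on spaces that need not be ANRs.

To our knowledge, all earlier minimal systems on $Q$-manifolds come from a circle action or from a base already known to be minimal. This leaves out simple cases. Gottschalk asked about minimal flows on $S^3$, so that sphere has not been available as a base for a flow on $S^3\times Q$. The Hantzsche--Wendt manifold was recently singled out in \cite{Flat} as a basic closed manifold on which no minimal homeomorphism is known. A typical polyhedron with zero Euler characteristic does not even have the homotopy type of a closed manifold. We show that all these spaces acquire a minimal flow after multiplication by $Q$. The answer to (Q1) is therefore: exactly those with $\chi=0$ (Theorem~\ref{minimal} and Corollary~\ref{classification}).

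\subsection{Unique ergodicity}
Minimality and unique ergodicity are obtained together in \cite{FH} and \cite{GW}, by category arguments in the closure of a conjugacy class. We use the same framework. The difference is that the flow we conjugate has no evident symmetries, and has several ergodic measures. We show that conjugates close to it can have all their invariant measures close together. Hence (Q2) has the same answer as (Q1) (Theorem~\ref{ue}).

\subsection{Structure of the paper}
In Section 2 we build the flow to be conjugated. It comes from a control flow in the sense of Colonius and Kliemann \cite{CK}, with a sublinear bound on the controls. Its phase space is identified by Brown's theorem on inverse limits \cite{Brown}, which was used for the same purpose by Barge and Martin \cite{BM} and, for extensions of minimal systems, by Boro\'nski, Clark and Oprocha \cite{BCO}. In Section 3 we join each minimal set to a dense set of points by arcs with shrinking orbits, and we deduce minimality. The last section treats unique ergodicity and some homeomorphisms that need not be homotopic to the identity.

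\section{Flows with sparse controls}
We write $I=[0,1]$. The following facts about $Q$-manifolds can be found in \cite{Chapman}.
\begin{enumerate}[(F1)]
\item Every compact $Q$-manifold is homeomorphic to $K\times Q$ for a compact polyhedron $K$. Simple homotopy equivalent compact polyhedra have homeomorphic products with $Q$.
\item The product of a locally compact separable ANR with $Q$ is a $Q$-manifold.
\item A map between compact $Q$-manifolds whose fibres are nonempty and contractible is a uniform limit of homeomorphisms.
\item Let $A$ be compact and let $F\colon A\times I\to G$ be a homotopy in a $Q$-manifold between two embeddings onto $Z$-sets. Suppose that each track $F(\{a\}\times I)$ lies in a member of an open cover $\mathcal U$. Then there is an isotopy $H_s$ of $G$ with $H_0=\operatorname{id}$ and $H_1F_0=F_1$, each track of which lies in a member of $\mathcal U$ \cite[Theorem 19.4]{Chapman}.
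\end{enumerate}
The only $Z$-sets we need are compact subsets of $\Sigma\times\{\text{point}\}$ in $\Sigma\times Q$. We also use Brown's theorem \cite[Theorem 4]{Brown}: if all bonding maps in an inverse sequence of compact metric spaces are uniform limits of homeomorphisms, then the limit is homeomorphic to each term.

Fix a compact connected polyhedron $K$ with $\chi(K)=0$.

\begin{lem}\label{field}
There are a compact connected smooth manifold $N$ with $N\times Q\cong K\times Q$, and a smooth vector field $V$ on the double $W$ of $N$, with the following properties.
\begin{enumerate}[(i)]
\item $V$ is invariant under the reflection $\sigma$ of $W$.
\item Every forward orbit in $N$ converges to one of finitely many disjoint invariant $2$-tori $\Gamma_1,\dots,\Gamma_m\subset N$.
\item Each $\Gamma_j$ carries an irrational linear flow and lies in an open subset of $W$ diffeomorphic to a ball.
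\end{enumerate}
\end{lem}
\begin{proof}
Let $N$ be a smooth regular neighbourhood of $K$ in $\R^n$, where $n\ge6$ is even. Then $\chi(N)=0$, and $N\times Q\cong K\times Q$ by (F1).

We use Wilson's plug \cite{Wilson}. For a closed disc $D$ of dimension at least $3$ and a compact $E\subset\operatorname{int}D$, this is a smooth nonsingular field on $D\times[-1,1]$, equal to the vertical field near the boundary, with three properties. An orbit entering at $(y,-1)$ either never leaves or leaves at $(y,1)$. It never leaves if $y\in E$. Every forward orbit that never leaves converges to one of finitely many invariant $2$-tori with irrational linear flows.

Consider a nonsingular field on a compact manifold of dimension at least $4$, pointing inwards along the boundary. The points whose whole orbit stays in the manifold form a compact subset of the interior. Finitely many transverse discs catch all these orbits in their interiors. We make the discs disjoint by replacing them, one at a time, by smaller discs slid along the flow to levels missing those already chosen. Thicken them to disjoint flow boxes, and choose compact sets $E$ in the entrances whose interiors still catch the same orbits. Every forward orbit accumulates on one of those orbits, so it passes through some $E$ at arbitrarily late times. Now insert a plug in each box. Until it is trapped, an orbit of the new field follows an old orbit outside the boxes. Hence every forward orbit is trapped, and converges to one of finitely many tori, each lying in a box.

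The manifold $\partial N$ is closed and of odd dimension, so it has a nonsingular field. Modify it as above and call the result $V_\partial$. On a collar $\partial N\times I$, with $r=0$ on the boundary, put $V=\xi(r)V_\partial+\zeta(r)\partial_r$. Here $\zeta>0$ for $r>0$, while $(\xi,\zeta)=(1,r)$ near $0$ and $(\xi,\zeta)=(0,1)$ near $1$. The rest of $N$ is connected and has zero Euler characteristic, so by Hopf's theorem $V$ extends over it without zeros. Insert plugs there too. Orbits in the open collar leave it in forward time, which gives (ii) and (iii). Near $r=0$ the field is invariant under $r\mapsto-r$, so it extends smoothly to $W$ by reflection.
\end{proof}

Let $\psi_t$ be the flow of $V$, and let $\mu_j$ be its invariant probability measure on $\Gamma_j$. Embed $W$ in some $\R^k$ so that $\sigma$ is the restriction of an orthogonal involution, also denoted by $\sigma$. For instance, use $(\iota,\iota\circ\sigma)$, where $\iota$ is any embedding. Let $P_x$ be the orthogonal projection of $\R^k$ onto $T_xW$.

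A \emph{$C$-path} is a Lipschitz map $I\to W$ of speed at most $C$. Fix $C\ge1$ so large that the following hold.
\begin{enumerate}[(a)]
\item $\|D\psi_t\|\le C$ for $|t|\le2$.
\item For each $y\in W$, every point of $W$ has a neighbourhood on which one can choose a $C$-path from $z$ to $y$ continuously in $z$.
\item For each $j$ there are $C$-paths $q_{y,z}$ from $y\in\Gamma_j$ to $z\in\Gamma_1$, continuous in $(y,z)$.
\item For each $j$ there are diffeomorphisms $g_{y,z}$ of $W$, continuous in $y,z\in\Gamma_j$, with $g_{y,z}(y)=z$, $g_{y,y}=\operatorname{id}$ and $\|Dg_{y,z}\|\le C$.
\end{enumerate}
For (b) use geodesics. Properties (c) and (d) hold because the tori lie in balls: in (c) pass through the centres of the balls, and in (d) cut off translations in a chart. Put
\[
b=2C^4,\qquad \omega(l)=12b\min\{l,\sqrt l\}.
\]
Our space of \emph{controls} is
\[
U=\Big\{u\in L^\infty(\R,\R^k):\ \int_J|u|\le\omega(|J|)\text{ for every bounded interval }J\Big\},
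\]
with the weak$^*$ topology. It is convex, bounded and closed, hence compact and metrizable. Being of infinite dimension, it is homeomorphic to $Q$ by Keller's theorem \cite{Keller}. The shifts $S_tu=u(\cdot+t)$ define a continuous flow on $U$ that commutes with $\sigma$. By compactness, for every neighbourhood $O$ of $0$ in $U$ there is an $R$ such that
\begin{equation}\label{small}
\int_{-R}^R|u|\le 1/R\quad\Longrightarrow\quad u\in O.
\end{equation}

A \emph{trajectory} is a pair $(\gamma,u)$, where $u\in U$ and $\gamma\colon\R\to W$ is a Lipschitz solution of
\begin{equation}\label{ode}
\gamma'(t)=V(\gamma(t))+P_{\gamma(t)}u(t).
\end{equation}
We identify it with $(\gamma(0),u)\in W\times U$. Translation in time gives a flow on $W\times U$. This flow is continuous. Indeed, if $(x_n,u_n)\to(x,u)$, then the solutions are uniformly Lipschitz, and any locally uniform limit solves the equation for $(x,u)$, since \eqref{ode} is affine in $u$.

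The flow commutes with $(x,u)\mapsto(\sigma x,\sigma u)$. Set
\[
X=(W\times U)/\sigma,\qquad Y=X\times U,\qquad M=Y\times U.
\]
We write $\phi$ for the induced flow on $X$ and for its products with the shift on $Y$ and $M$. The points at which all three controls vanish form an invariant copy of $N$ in $M$.

\begin{thm}\label{seed}
The spaces $Y$ and $M$ are homeomorphic to $K\times Q$. Every invariant probability measure of $(M,\phi)$ is a convex combination of $\mu_1,\dots,\mu_m$. In particular, the minimal sets of $\phi$ are $\Gamma_1,\dots,\Gamma_m$.
\end{thm}
\begin{proof}
Take a dense sequence $(f_i)$ in $L^1(\R)$. Let $U_i$ be the image of $U$ under $u\mapsto(\int f_1u,\dots,\int f_iu)$, and let $U_0$ be a point. These are finite-dimensional compact convex sets on which $\sigma$ acts linearly, and $U=\varprojlim U_i$. With $X_i=(W\times U_i)/\sigma$, we have $X=\varprojlim X_i$ and $X_0=N$.

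Locally, $X_i$ is a convex set or the quotient of a convex set by a linear involution. It is therefore finite-dimensional and locally contractible, hence an ANR. Each fibre of $X_{i+1}\to X_i$ is a nonempty compact convex set or such a quotient of one, so it is contractible. By (F2) and (F3), the maps $X_{i+1}\times Q\to X_i\times Q$ are uniform limits of homeomorphisms. Brown's theorem gives $X\times Q\cong N\times Q$, proving the first assertion.

For $u\in U$ we have
\[
\int_0^L\!\int_{-R}^R|S_tu|\,dt\le 2R\,\omega(L+2R)=o(L).
\]
By \eqref{small}, the times at which $S_tu$ lies outside a given neighbourhood of $0$ have density zero. Thus every invariant measure on $M$ is carried by $N$. Poincar\'e recurrence and Lemma~\ref{field} finish the proof.
\end{proof}

\section{A minimal flow on $K\times Q$}
Fix a metric $d$ on $M$. The space of continuous flows on $M$ is complete in the metric
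\[
D(\phi,\phi')=\max\{d(\phi_tp,\phi'_tp):p\in M,\ |t|\le1\}.
\]
We first show that a small change of $\phi$ within its conjugacy class can move points along a long track, provided that the flow shrinks the track in both time directions.

\begin{lem}\label{drag}
Let $\eps>0$ and $T>2$, let $A$ be a compact metric space, and let $\beta=(\beta',\beta'')\colon A\times I\to Y\times U$ be continuous. Suppose that
\begin{enumerate}[(i)]
\item $(a,s,t)\mapsto\phi_t\beta'(a,s)$ is injective on $A\times I\times[-T-5,T+5]$;
\item $\beta''(a,0)$ and $\beta''(a,1)$ do not depend on $a$;
\item $\diam\phi_t\beta(\{a\}\times I)<\eps$ for $a\in A$ and $T-1\le|t|\le T+2$.
\end{enumerate}
Then there is a homeomorphism $h$ of $M$ such that $D(h\phi h^{-1},\phi)\le\eps$ and
\[
h(\phi_t\beta(a,0))=\phi_t\beta(a,1)\qquad(a\in A,\ |t|\le T).
\]
\end{lem}
\begin{proof}
We begin with a flow box. By (i) and Tietze's theorem, there is a continuous $\theta_0\colon Y\to\R$ with $\theta_0(\phi_t\beta'(a,s))=t$ for $|t|\le T+5$. Put
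\[
\theta(y)=\frac12\int_{-1}^1\theta_0(\phi_\tau y)\,d\tau .
\]
The derivative of $\theta$ along the flow is the continuous function $\frac12(\theta_0\circ\phi_1-\theta_0\circ\phi_{-1})$. Hence $\beta'(A\times I)$ has an open neighbourhood $O$ such that, for $y\in O$, the function $t\mapsto\theta(\phi_ty)$ has positive derivative and differs from $t$ by less than $1/2$ on $[-T-4,T+4]$. Let $\Sigma=\{y\in O:\theta(y)=0\}$. This set contains $\beta'(A\times I)$.

The map $(y,t)\mapsto\phi_ty$ is an open embedding of $\Sigma\times(-T-4,T+4)$ in $Y$. Indeed, if $\phi_ty=\phi_{t'}y'$, then $|t-t'|<1$, and monotonicity of $\theta$ gives $t=t'$. Monotonicity also shows that points near $\Sigma$ reach it in a small time that depends continuously on the point. It follows that $\Sigma$ is a locally compact ANR. By (F2), $\Sigma\times U$ is a $Q$-manifold, and it is the section of a flow box of the same length in $M$.

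Choose a relatively compact open neighbourhood $G$ of $\beta(A\times I)$ in $\Sigma\times U$. By (iii), $G$ has an open cover $\mathcal U$ such that each track of $\beta$ lies in a member, and
\[
\diam\phi_t(B)<\eps\qquad(B\in\mathcal U,\ T-1\le|t|\le T+2).
\]
We also require that the members shrink to zero size near the frontier of $G$. By (i) and (ii), the two ends of $\beta$ are embeddings onto $Z$-sets. Apply (F4), and extend the resulting isotopy $H_s$ by the identity to $\Sigma\times U$.

Let $\lambda\colon\R\to I$ be continuous, equal to $1$ on $[-T,T]$ and to $0$ outside $[-T-1,T+1]$. Define
\[
h(\phi_tz)=\phi_tH_{\lambda(t)}(z)\qquad(z\in\Sigma\times U,\ |t|<T+4),
\]
and let $h$ be the identity elsewhere. This is a homeomorphism, supported in the compact set $\phi_{[-T-1,T+1]}(\overline G)$, and it has the stated effect on $\beta$.

Let $p\in M$ and $|\tau|\le1$. If neither $p$ nor $\phi_\tau p$ lies in that compact set, then $h\phi_\tau p=\phi_\tau hp$. Otherwise $p=\phi_tz$ with $z\in\overline G$ and $|t|\le T+2$, and
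\[
h\phi_\tau p=\phi_{t+\tau}H_{\lambda(t+\tau)}(z),\qquad
\phi_\tau hp=\phi_{t+\tau}H_{\lambda(t)}(z).
\]
These points can differ only if $z\in G$ and $T-1\le|t+\tau|\le T+2$. In that case both lie in $\phi_{t+\tau}(B)$ for some $B\in\mathcal U$. Thus $d(h\phi_\tau p,\phi_\tau hp)<\eps$, as required.
\end{proof}

The two extra factors of $M$ make (i) and (ii) easy to arrange. Suppose that $A\subset I$ and that $\alpha\colon A\times I\to X$ is continuous. Let $v,w\in U$ have compact support, with $v\in\kappa U$ for some $\kappa<1$. Choose $r$ to the right of the support of $v$, and put
\begin{equation}\label{mark}
v_a=v+\eta\,\mathbf 1_{[r,r+1]}(e_1+ae_2),\qquad \beta(a,s)=(\alpha(a,s),sv_a,sw).
\end{equation}
Here $e_1,e_2$ are basis vectors of $\R^k$, and $\eta>0$ is so small that $v_a\in U$. For $s>0$, the function $S_t(sv_a)$ determines $t$ by the right end of its support, and then $s$ and $a$ by its last value. For $s=0$ it is zero. So (ii) holds, and (i) holds as soon as
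\begin{equation}\label{inj}
(a,t)\mapsto\phi_t\alpha(a,0)\quad\text{is injective on }A\times[-T-5,T+5].
\end{equation}

We now look for paths that the flow shrinks. Let $o(t)=\psi_t(c)$ be an orbit in some $\Gamma_j$. A \emph{deformation} of $o$ is a continuous path of trajectories that starts at $(o,0)$, all of which agree with $(o,0)$ outside one compact interval of time. By \eqref{small}, the image of such a path under the time $t$ map has diameter tending to $0$ as $|t|\to\infty$.

For a Lipschitz path $p\colon[0,l]\to W$ with $l\le2$, the \emph{kick along $p$ at time $\tau$} is the curve
\[
\gamma(\tau+t)=\psi_t(p(t)),\qquad 0\le t\le l.
\]
It solves \eqref{ode} with the control $\gamma'-V(\gamma)$, whose norm is at most $C$ times the speed of $p$. A kick along a constant path is a piece of an orbit. A kick along a loop ends on the orbit on which it began. If uniformly Lipschitz curves $\gamma$ vary continuously in the uniform topology, then the controls $\gamma'-V(\gamma)$ vary continuously in the weak$^*$ topology. This will give the continuity of all the families below.

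\begin{thm}\label{dense}
For every orbit $o$ in $\Gamma_1\cup\dots\cup\Gamma_m$, the endpoints of deformations of $o$ are dense in $W\times U$.
\end{thm}
\begin{proof}
Fix $(x,u)\in W\times U$ and $L>0$. It suffices to find a deformation ending at a point $(x,u')$ with $u'=u$ on $[-L,L]$. Put $u^*=u\mathbf 1_{[-L,L]}$, and let $\gamma^*$ solve \eqref{ode} with control $u^*$ and $\gamma^*(0)=x$. Choose $L'$ with $\omega(L')\ge2\omega(2L)$, and set
\[
t_0=-L-L'-1,\qquad t_1=L+L'.
\]

Take a $C$-path $p$ from $o(t_0)$ to $\psi_{-1}\gamma^*(t_0+1)$. For $s\in I$ define $\gamma_s$ on $(-\infty,t_1]$ as follows. It follows $o$ until time $t_0$, makes the kick along $t\mapsto p(st)$, and then solves \eqref{ode} with control $su^*$. Thus $\gamma_0=o$, and $\gamma_1=\gamma^*$ on $[t_0+1,t_1]$. It remains to bring all these curves back to $o$, continuously and without violating the bound on the controls.

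Let $y=o(t_1)$. By (b), there are a partition $0=s_0<\dots<s_n=1$ and continuous families of $C$-paths $p_{i,s}$ from $\gamma_s(t_1)$ to $y$, where $s\in[s_{i-1},s_i]$. Let $p_{0,0}$ be the constant path at $y$. While $s$ runs through the $i$th interval, we continue $\gamma_s$ by the kick along $p_{i,s}$ at time $t_1$. This kick ends at $o(t_1+1)$.

Before entering the $i$th interval we must switch from $q=p_{i-1,s_{i-1}}$ to $q'=p_{i,s_{i-1}}$, although these paths need not be homotopic. We hold $s$ fixed and store their difference in the future, at the time
\[
T_i=t_1+(n+2-i)(n+1).
\]
This is done in two steps.

On $[t_1,t_1+2]$ the current curve is the kick along the path that runs through $q$ and then rests at $y$. Reparametrize this path so that it waits until time $3/2$ and then runs through $q$ at double speed. During the waiting time, gradually insert a trip along $q'$ and back. We arrive at the path that runs through $q'$ on $[0,1]$ and through the loop $\ell=(q')^{-1}*q$ on $[1,2]$. Throughout, the endpoints are fixed and the speed is at most $2C$. The curve now makes the kick along $q'$ at time $t_1$, followed by the kick along the loop $\psi_1\circ\ell$ at time $t_1+1$.

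Next we postpone the second kick. As $\tau$ increases from $t_1+1$ to $T_i$, replace it by the kick at time $\tau$ along
\[
g_{o(t_1+1),o(\tau)}\circ\psi_1\circ\ell .
\]
This is a loop based at $o(\tau)$, of speed at most $2C^3$. Between kicks the curve follows $o$. The loops stored earlier sit at the later times $T_1,\dots,T_{i-1}$, so they are not disturbed. This completes the switch.

After $n$ switches and $n$ intervals we have a continuous family of solutions of \eqref{ode}. It starts at $(o,0)$ and agrees with $(o,0)$ outside $[t_0,T_1+1]$. Its last member agrees with $(\gamma^*,u^*)$ on $[-L,L]$.

\begin{claim}
All the controls in this family belong to $U$.
\end{claim}
The controls of the kicks are bounded by $2C^4=b$. Apart from the stored loops, the kicks occupy a set of times of length at most $4$. Each stored loop occupies a unit interval, and consecutive ones are separated by gaps of length $n$. If an interval $J$ meets $\nu\ge1$ of these unit intervals, then $|J|\ge(\nu-1)n\ge(\nu-1)^2$. So the kicks contribute at most
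\[
b\min\{|J|,\,5+\sqrt{|J|}\}\le\tfrac12\omega(|J|)
\]
to the integral of the norm of the control over $J$. The remaining part is $su^*$, which belongs to $U$. If $J$ meets both $[-L,L]$ and a kick, then $|J|\ge L'$, and $su^*$ contributes at most $\omega(2L)\le\frac12\omega(|J|)$. This proves the claim and the theorem.
\end{proof}

Let $\mathcal A$ be the closure of the conjugacy class of $\phi$ in the space of flows on $M$. It is a complete metric space, and conjugation by any homeomorphism of $M$ maps it homeomorphically onto itself.

\begin{thm}\label{minimal}
The minimal flows form a dense $G_\delta$ subset of $\mathcal A$. In particular, $K\times Q$ admits a minimal flow.
\end{thm}
\begin{proof}
For a nonempty open set $O\subset M$, let $\mathcal A_O$ consist of the flows in $\mathcal A$ all of whose orbits meet $O$. By compactness the orbits then meet $O$ in bounded time, so $\mathcal A_O$ is open. By Baire's theorem it is enough to show that each $\mathcal A_O$ is dense. Since $g\mathcal A_Og^{-1}=\mathcal A_{g(O)}$, it is enough to show that $\phi$ lies in the closure of every $\mathcal A_O$.

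We may assume that $O=O_1\times O_2\times O_3\subset X\times U\times U$. Choose an orbit in each $\Gamma_j$. By Theorem~\ref{dense}, it has a deformation whose projection to $X$ ends in $O_1$. Denote this projection by $\alpha(j/m,\cdot)$, and put $A=\{1/m,\dots,1\}$. Define $\beta$ by \eqref{mark}, choosing $v$, $w$ and $\eta$ so that $v_a\in O_2$ for all $a$ and $w\in O_3$.

The chosen orbits are distinct and not periodic, so \eqref{inj} holds for every $T$. Given $\eps>0$, condition (iii) of Lemma~\ref{drag} holds for all large $T$. The lemma gives $h$ such that $D(h\phi h^{-1},\phi)\le\eps$ and every $h(\Gamma_j)$ meets $O$. By Theorem~\ref{seed}, the closure of each orbit of $h\phi h^{-1}$ contains some $h(\Gamma_j)$. Hence $h\phi h^{-1}\in\mathcal A_O$.
\end{proof}

\begin{cor}\label{classification}
For a compact connected $Q$-manifold $M$ the following are equivalent:
\begin{enumerate}[(i)]
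\item $\chi(M)=0$;
\item $M$ admits a minimal flow;
\item $M$ admits a minimal homeomorphism.
\end{enumerate}
\end{cor}
\begin{proof}
By (F1) and Theorem~\ref{minimal}, (i) implies (ii). The time $t$ map of a minimal flow is minimal for a residual set of $t$ (see e.g.\ \cite{Fayad}), so (ii) implies (iii).

The last implication is Fuller's argument. A minimal homeomorphism $f$ of $M$ has no periodic points, so all the Lefschetz numbers of its positive iterates vanish. Therefore
\[
\prod_i\det\big(1-tf_*|H_i(M;\mathbb Q)\big)^{(-1)^i}=1.
\]
Since $f_*$ is invertible, the degree of the left side is $\chi(M)$.
\end{proof}

\begin{exmp}
By (F2), the product of $Q$ with any compact connected ANR of zero Euler characteristic has a minimal flow. This includes every closed connected manifold of odd dimension, in particular $S^3$ and the Hantzsche--Wendt manifold. It also includes $S^1\vee S^1\vee S^2$ and $S^2\vee S^3\vee S^3$. Neither wedge is itself minimal, since every homeomorphism fixes the wedge point.
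\end{exmp}

\section{Unique ergodicity and other homotopy classes}
So far we have moved one point of each minimal set. Lemma~\ref{drag} can also move a set of almost full measure.

\begin{thm}\label{ue}
Every compact connected $Q$-manifold with zero Euler characteristic admits a strictly ergodic flow. It also admits strictly ergodic homeomorphisms that are isotopic and arbitrarily close to the identity.
\end{thm}
\begin{proof}
We keep the notation of the previous sections. For continuous $f\colon M\to[-1,1]$ and $\delta>0$, consider the flows in $\mathcal A$ for which the integrals of $f$ with respect to any two invariant probability measures differ by less than $9\delta$. They form an open set, because limits of invariant measures of converging flows are invariant. If all these sets are dense, then a generic flow in $\mathcal A$ is uniquely ergodic, and it is also minimal by Theorem~\ref{minimal}. As before, it suffices to approximate $\phi$ itself. Fix $f$, $\delta$ and $\eps>0$.

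Fix an orbit $o_*$ in $\Gamma_1$ and a large number $L$. For $x\in\bigcup_j\Gamma_j$ let $o_x$ be the orbit of $x$, and write $q^t=q_{o_x(t),o_*(t)}$ for the paths given by (c). We deform $o_x$ in two steps.

First, make the kick at time $-L$ along the path that runs through $q^{-L}|_{[0,s]}$ in unit time and then back in unit time, where $s$ increases from $0$ to $1$. For $s=1$ the curve reaches $o_*$ at time $-L+1$. It then returns to $o_x$ by the kick along the reverse of $\psi_1\circ q^{-L}$.

Second, postpone the return. As $\tau$ increases from $-L+1$ to $L$, let the curve follow $o_*$ until time $\tau$, and return by the kick along the reverse of $\psi_1\circ q^{\tau-1}$.

The controls are bounded by $b$ and supported in two unit intervals within $[-L,L+1]$, so they belong to $U$. The deformation depends continuously on $x$. Let $\alpha(x,\cdot)$ be its projection to $X$. The final curve follows $o_*$ on $[-L+1,L]$.

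By \eqref{small} there is an $R$, independent of $L$, such that replacing controls that vanish on $[-R,R]$ by zero moves a point of $M$ by less than $\eps/2$ and changes $f$ by less than $\delta$. Put $T=L+R+2$. Since $\Gamma_j$ carries an irrational linear flow, for large $L$ there is a finite disjoint union $A_j\subset\Gamma_j$ of compact transverse segments such that $(a,t)\mapsto\psi_ta$ is injective on $A_j\times[-T-5,T+5]$ and
\[
\mu_j\big(\psi_{[-T,T]}A_j\big)>1-\delta .
\]
To obtain it, cut the towers over a very short transversal into pieces of height slightly more than $2T+10$, and shrink the bases a little.

Identify $A=\bigcup_jA_j$ with a compact subset of $I$, and define $\beta$ by \eqref{mark} with $v=w=0$ and $r=0$. The hypotheses of Lemma~\ref{drag} hold. Let $h$ be the resulting homeomorphism. For $R+1\le|t|\le L-R-1$ we have
\[
|f(\phi_t\beta(a,1))-f(o_*(t))|<\delta .
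\]
The flow on $\Gamma_1$ is uniquely ergodic. Hence, if $L$ is large enough, then for all $a\in A$
\[
\Big|\frac1{2T}\int_{-T}^Tf(h(\phi_ta))\,dt-\int f\,d\mu_1\Big|<2\delta .
\]
On the tower over $A_j$, the measure $\mu_j$ is the product of a measure on $A_j$ with Lebesgue measure. It follows that
\[
\Big|\int f\circ h\,d\mu_j-\int f\,d\mu_1\Big|\le4\delta\qquad(j=1,\dots,m).
\]
Every invariant measure of $h\phi h^{-1}$ is a convex combination of the measures $h_*\mu_j$. So this flow, which is $\eps$-close to $\phi$, lies in the required open set.

Finally, let $\phi'$ be a strictly ergodic flow with invariant measure $\mu$. For all but countably many $t>0$, the measure $\mu$ is ergodic for $\phi'_t$ \cite{PS}. If $\nu$ is a probability measure invariant under such a map, then
\[
\frac1t\int_0^t(\phi'_s)_*\nu\,ds=\mu ,
\]
and ergodicity forces $\nu=\mu$. As $\mu$ has full support, $\phi'_t$ is strictly ergodic.
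\end{proof}

Minimal flows also produce minimal homeomorphisms in other homotopy classes.

\begin{cor}
Let $M$ be a compact connected $Q$-manifold with $\chi(M)=0$, and let $g$ generate a free action of a finite cyclic group on $M$. Then $g$ is a uniform limit of minimal homeomorphisms isotopic to $g$.
\end{cor}
\begin{proof}
Let $n$ be the order of $g$. The quotient of $M$ by $g$ is a compact connected $Q$-manifold with zero Euler characteristic, so it has a minimal flow. Its lift $\phi'$ commutes with $g$. The images of a minimal set of $\phi'$ under the powers of $g$ cover $M$, and any two are equal or disjoint. Since $M$ is connected, $\phi'$ is minimal. For a residual set of $t$ the map $(g\phi'_t)^n=\phi'_{nt}$ is minimal, and hence so is $g\phi'_t$. Let $t$ tend to $0$.
\end{proof}

\begin{que}
Which homotopy classes of homeomorphisms of a compact connected $Q$-manifold contain a minimal homeomorphism?
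\end{que}

\end{document}
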